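\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem*{main}{Main Theorem}

\newcommand{\partn}[1]{\par\smallskip\noindent\textbf{#1.}}
\newcommand{\tB}{\widetilde B}
\newcommand{\hW}{\widehat W}
\newcommand{\sA}{\mathscr A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fG}{\mathfrak G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\CJ}{\Crit'(f)}
\newcommand{\HDhyp}{\HD_{\mathrm{hyp}}}
\newcommand{\Jcon}{J_{\mathrm{con}}}

\begin{document}

\title[Backward contracting maps without inducing]
{Statistical properties of backward contracting one-dimensional maps, without inducing}
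\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rivera-Letelier and Shen on conformal measures, invariant densities and mixing rates for real and complex one-dimensional maps that are backward contracting with a large constant.
The whole statement is obtained with no use of nice sets, moduli of annuli or induced Markov maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a smooth interval map or a rational map, with critical points in its Julia set.
We are concerned with two problems.
The first is to find a conformal measure $\mu$ that reflects the geometry of the Julia set.
The second is to find an invariant probability measure $\nu\ll\mu$ and to estimate its rate of mixing.
The measure $\nu$ is \emph{polynomially mixing of exponent $\gamma$} if
\[
\int \varphi\circ f^n\,\psi\,d\nu-\int\varphi\,d\nu\int\psi\,d\nu=O(n^{-\gamma})
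\]
whenever $\varphi$ is essentially bounded and $\psi$ is H\"older continuous.

Earlier solutions required the derivatives along critical orbits to grow at a prescribed speed, as in \cite{BLvS03} for interval maps and \cite{Prz98,GS09} for rational maps.
Backward contraction, introduced in \cite{Riv07}, prescribes no such speed.
For interval maps, it holds as soon as these derivatives tend to infinity, and it yields an invariant density \cite{BRSS08}.
For rational maps, it forces several dimensions of the Julia set to agree \cite{LS08}.
Rivera-Letelier and Shen \cite{RS14} solved both problems, in both settings, for maps that are backward contracting with a large constant and expanding away from critical points.
They deduced super-polynomial mixing under the large derivatives and summability conditions.

Our purpose is to give a simpler proof of their Main Theorem, recalled in \S\ref{ss:main}.
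The proof in \cite{RS14} is the only one we know.
It controls pull-backs through moduli of annuli, with a separate construction for interval maps, and counts bad pull-backs by means of nested nice sets.
It then builds an induced Markov map, bounds its tail by a Whitney decomposition, and applies the theories of Mauldin--Urba\'nski \cite{MU03} and Young \cite{You99}.

Our strategy differs at three points.

First, polynomial shrinking of pull-backs comes from the mean value inequality.
On a pull-back $P$ of a ball of fixed size one has $|Df^n|\lesssim(\operatorname{diam}P)^{-1-\tau}$, with $\tau$ small.
Consequently the diameters $a_k$ of suitable nested pull-backs satisfy $a_{k+1}\le a_k-b\,a_k^{1+\tau}$, and so decay like $k^{-1/\tau}$.
The argument is the same on the interval and on the sphere.
It also counts the returns of a critical orbit at a given scale, which removes the need for nice sets.

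Second, we allow an orbit to reach large scale anywhere in the Julia set, rather than only near a critical point.
The domains where this happens for the first time then satisfy $\sum(\operatorname{diam}G)^t<\infty$ for a \emph{small} exponent $t$.
With this bound, neither the regularity of $\mu$ nor the tail estimate requires a Whitney decomposition.

Third, we prove mixing directly.
Up to a small error, the transfer operator cancels in $T^2$ steps a proportion of order $T^{-2}$ of the positive and negative parts of the functions we consider.

Several ingredients are borrowed, although we prove them here.
Lemma~\ref{l:holder} and its proof come from \cite[Proposition~2]{LS08} and \cite[\S3]{RS14}.
For rational maps, the derivative bound above goes back to the proof of \cite[Theorem~1]{LS08}; it is written out in \cite[\S2]{Ji26}, where polynomial shrinking is taken from \cite{RS14} as an input.
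Bad pull-backs were introduced in \cite{PR07}, and our recursion over scales adapts those of \cite{BRSS08} and \cite[\S5]{RS14}.
Cutting an orbit at its last good time is also done in \cite[\S\S6--7]{RS14}.
The approximation of $\mu$ by measures on hyperbolic sets follows \cite{DU91}, and the arguments at conical points are classical, see \cite{Prz99,McM00}.
The mixing argument is of Doeblin type; trading a small-scale error against a weak contraction is in the spirit of \cite{LSV99}.

No result of \cite{RS14} is used.
We rely on the Koebe principle, the negative Schwarzian theorem of \cite{vSV04}, the basic structure of the Fatou set, and textbook measure theory \cite{Mat95}.
We do not recover the results of \cite{RS14} that lie outside its Main Theorem, such as the inducing scheme and the limit theorems it implies.

\section{The Main Theorem and reduced statements}

In \S\ref{ss:main} we give the definitions and the statement.
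In \S\ref{ss:reduced} we split it into Theorems~\ref{t:shrink}--\ref{t:mixing}, from which it is deduced in \S\ref{ss:deduction}.
These five results are proved, in order, in \S\S\ref{s:shrink}--\ref{s:mixing}.

\subsection{The Main Theorem}\label{ss:main}
The terminology is that of \cite{RS14}.
We consider maps $f:X\to X$ without neutral cycles, of two kinds.
In the \emph{complex case}, $X$ is the Riemann sphere with the spherical metric, $f$ is rational of degree at least two, and the order $\ell_c$ of a critical point $c$ is its local degree.
In the \emph{real case}, $X$ is a compact interval, and $f$ is of class $C^1$, and of class $C^3$ away from its critical points.
Near a critical point $c$ we require $|g_1\circ f|=|g_2|^{\ell_c}$, where $\ell_c>1$ and $g_1,g_2$ are $C^3$ diffeomorphisms vanishing at $f(c)$ and $c$, respectively.
We also require that $f(\partial X)\subset\partial X$ and that $\partial X$ contain no critical point.

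Let $J(f)$ be the Julia set; in the real case it is the complement of the basins of the attracting cycles.
Let $\Crit(f)$ be the critical set and $\CJ=\Crit(f)\cap J(f)$.
We write $f\in\sA(\ell)$ if $\ell_c\le\ell$ for all $c\in\CJ$.

The diameter of a set $E$ is denoted by $|E|$.
A \emph{pull-back of $V$ by $f^n$}, $n\ge0$, is a connected component of $f^{-n}(V)$.
It is \emph{diffeomorphic} if $f^n$ maps it diffeomorphically onto $V$, and the inverse map is then an \emph{inverse branch} on $V$.
We write $U_n(x,s)$ for the pull-back of $B(f^n(x),s)$ by $f^n$ that contains $x$, and put $\tB(c,\delta)=U_1(c,\delta)$ for $c\in\CJ$.
The hypotheses of the theorem are the following.
\begin{itemize}
\item $f$ is \emph{backward contracting with constant $r$} if, for all small $\delta$ and all $c\in\CJ$, each pull-back $W$ of $\tB(c,r\delta)$ with $\dist(W,f(\Crit(f)))\le\delta$ has $|W|<\delta$.
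\item $f$ is \emph{expanding away from critical points} if, for each neighborhood $V$ of $\CJ$, it is uniformly expanding on the set of points of $J(f)$ whose orbits avoid $V$.
\item An interval map is \emph{essentially topologically exact} on $J(f)$ if some forward invariant compact interval $X_0\supset\Crit(f)$ meets the orbit of every interior point of $X$, and $f$ is topologically exact on $J(f|X_0)=J(f)\cap X_0$.
\end{itemize}

A probability measure $\mu$ is \emph{conformal of exponent $s>0$} if $\mu(f(E))=\int_E|Df|^s\,d\mu$ whenever $f$ is injective on the Borel set $E$.
Its dimension $\HD(\mu)$ is the infimum of the Hausdorff dimensions of the sets of full measure.
The \emph{conical Julia set} $\Jcon(f)$ consists of the $x\in J(f)$ such that, for some $s>0$, infinitely many of the $U_n(x,s)$ are diffeomorphic.
Finally, $\HDhyp(f)$ is the supremum of the dimensions of the \emph{hyperbolic sets}, that is, of the compact forward invariant sets on which $f$ is uniformly expanding.

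\begin{main}[Rivera-Letelier and Shen]
Given $\ell>1$, $h>0$, $\varepsilon>0$, $\gamma>1$ and $0<p<\ell/(\ell-1)$, there is $r>1$ with the following property.
Suppose $f\in\sA(\ell)$ is backward contracting with constant $r$ and expanding away from critical points, and that $\alpha:=\HD(J(f))\ge h$.
In the real case, suppose also that $f$ is essentially topologically exact on $J(f)$.
\begin{enumerate}
\item[1.] We have $\HDhyp(f)=\alpha$, and $f$ has an ergodic conformal measure $\mu$ of exponent $\alpha$ with $\mu(\Jcon(f))=1$ and $\HD(\mu)=\alpha$.
For all small $\delta$ and all $x\in J(f)$,
\[
\mu(B(x,\delta))\le\delta^{\alpha-\varepsilon}.
\]
Every other conformal measure on $J(f)$ has exponent greater than $\alpha$ and is carried by a set of Hausdorff dimension less than $h$.
\item[2.] Exactly one invariant probability measure $\nu$ is absolutely continuous with respect to $\mu$.
It is polynomially mixing of exponent $\gamma$, and $d\nu/d\mu\in L^p(\mu)$.
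\end{enumerate}
\end{main}

\subsection{Reduced statements}\label{ss:reduced}
We may assume $p>1$.
Put $q=p/(p-1)>\ell$, and choose $\kappa\in(1/q,1/\ell)$ with $\kappa\ge1/(2\ell)$.
Then $p(1-\kappa)<1$, so we can choose $t$, $\beta$ and $\tau$ with
\begin{equation}\label{e:constants}
\begin{gathered}
0<t<\min\{\varepsilon,h/4\},\qquad (2p+1)t<h\bigl(1-p(1-\kappa)\bigr),\\
\beta=q^2(5\gamma+2),\qquad \tau=t/(\beta+1)\le t/(4\ell).
\end{gathered}
\end{equation}
A constant is \emph{universal} if it depends only on $\ell,h,\varepsilon,\gamma,p$, and $C$ stands for various universal constants.
From now on $f$ is as in the Main Theorem, and $r$ exceeds finitely many universal constants, which appear in \S\S\ref{s:prelim}--\ref{s:bad}.

The word ``small'' and the symbols $\lesssim$, $\asymp$, $O(\cdot)$ refer to constants that may depend on $f$ and on choices already fixed, but not on points, times or scales.
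We write $J$ for $J(f)$, from which in the real case at most two isolated points are removed, see \S\ref{ss:conventions}.

\subsubsection{Polynomial shrinking}
The first result is a form of \cite[Theorem~A]{RS14}.

\begin{theo}\label{t:shrink}
There is $\rho_0>0$ such that
\[
\theta_n:=\sup_{x\in J}|U_n(x,\rho_0)|\lesssim(n+1)^{-1/\tau}.
\]
\end{theo}

\subsubsection{Bad pull-backs}
Let $\rho\in(0,\rho_0/4)$ and $n_0\ge1$.
Call $n\ge0$ a \emph{good time} for $x\in J$ if $U_n(x,\rho)$ is diffeomorphic; thus $0$ is always good.
Put
\[
Z_n=\{x\in J: x\text{ has no good time in }[n_0,n]\},\qquad Z_\infty=\bigcap_nZ_n .
\]
These sets decrease, and $Z_n=J$ for $n<n_0$.
Let $\fB_n(Q)$ be the collection of pull-backs of $Q$ by $f^n$ that meet $Z_n$.
Here, and throughout the paper, $Q$ is a point or a connected open set.

\begin{theo}\label{t:bad}
Fix a small $\rho$ and any $n_0$.
For all $z\in J$ and $Q\subset B(z,\rho)$,
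\[
\sum_{n\ge0}\ \sum_{W\in\fB_n(Q)}|\hW|^t\lesssim1,
\]
where $\hW$ is the pull-back of $B(z,2\rho)$ by $f^n$ containing $W$.
\end{theo}

The values of $\rho$ and $n_0$ are fixed in \S\ref{ss:good}.

\subsubsection{Conformal and invariant measures}
The remaining three results are consequences of the first two.

\begin{theo}\label{t:conformal}
We have $\HDhyp(f)=\alpha$.
There is a conformal measure $\mu$ of exponent $\alpha$, carried by $\Jcon(f)$, with $\mu(B(x,\delta))\lesssim\delta^{\alpha-t}$ for $x\in J(f)$.
Every other conformal measure on $J(f)$ has exponent greater than $\alpha$ and is carried by a set of dimension at most $t$.
\end{theo}

For a function $g$ on $J$, put
\[
L_sg(z)=\sum_{y\in f^{-1}(z)\setminus\Crit(f)}|Df(y)|^{-s}g(y),\qquad L=L_\alpha.
\]
As $\mu$ is conformal and has no atoms, $\int\varphi\circ f\,g\,d\mu=\int\varphi\,Lg\,d\mu$.
In particular $L$ preserves integrals and does not increase the $L^1$ norm.
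All norms refer to $\mu$.

\begin{theo}\label{t:density}
We have $\|L^n1\|_p\lesssim1$, $\mu(Z_n)\lesssim(n+1)^{-\beta}$, and $\HD(\mu)=\alpha$.
\end{theo}

\begin{theo}\label{t:mixing}
There is a probability density $\xi\in L^p(\mu)$ with $L\xi=\xi$, such that $L^ng\to(\int g\,d\mu)\,\xi$ in $L^1(\mu)$ for every $g\in L^1(\mu)$.
For every H\"older continuous $\psi$,
\[
\Bigl\|L^n(\psi\xi)-\Bigl(\int\psi\xi\,d\mu\Bigr)\xi\Bigr\|_1=O(n^{-\gamma}).
\]
\end{theo}

\subsection{Proof of the Main Theorem}\label{ss:deduction}
Put $\nu=\xi\mu$.
By Theorem~\ref{t:mixing}, $\xi$ is the only probability density fixed by $L$.
The correlation of $\varphi$ and $\psi$ at time $n$ is the integral of $\varphi$ against the function estimated in that theorem, and this function vanishes almost everywhere on $\{\xi=0\}$.
This proves part~2.

If $f^{-1}(E)=E$, then $\mu(E)=\int_EL^n\one_E\,d\mu\to\mu(E)\nu(E)$ and $\mu(E)=\int_EL^n1\,d\mu\to\nu(E)$.
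Hence $\mu(E)=\mu(E)^2$, and $\mu$ is ergodic.
Since $t<\min\{\varepsilon,h\}$, the rest of part~1 is contained in Theorems~\ref{t:conformal} and~\ref{t:density}. \qed

\section{Preliminaries}\label{s:prelim}

\subsection{Conventions and standard facts}\label{ss:conventions}
In the complex case put $J=J_0=J(f)$.

In the real case, an endpoint of $X$ that lies in $J(f)$ has a noncritical orbit landing on a repelling cycle, so no conformal measure has an atom there.
Extend $f$ monotonically past such endpoints, so that all the added points stay outside the old interval and converge to attracting cycles in the new boundary.
This does not change $J(f)$, the pull-backs of the sets $\tB(c,\delta)$, or the conformal measures on $J(f)$, and it creates no conical points.
So we may assume $J(f)\cap\partial X=\emptyset$.

Still in the real case, put $J_0=J(f)\cap X_0$.
Every point of $J(f)$, except possibly the old endpoints, enters $J_0$, and it meets no critical point before doing so.
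Let $J$ be the closure of $\bigcup_nf^{-n}(J_0)$.
Then $J(f)\setminus J$ consists of at most two isolated points, which are old endpoints.

In both cases $f^{-1}(J)=J$ and $\HD(J_0)=\alpha$.
We shall use three standard facts.

\begin{enumerate}
\item[(P1)] For each $\eta>0$ there is $N$ such that $f^n(B(y,\eta)\cap J)\supset J_0$ for all $y\in J$ and $n\ge N$.
\item[(P2)] The orbits of the critical points outside $J$, and those of $\partial X$ in the real case, stay at a positive distance from $J$.
\item[(P3)] For each neighborhood $V$ of $\CJ$ there is $\lambda\in(0,1)$ with the following property.
If $x\in J$, if $x,\dots,f^{n-1}(x)\notin V$, and if $s$ is small, then $U_n(x,s)$ is diffeomorphic, $|U_n(x,s)|\lesssim\lambda^ns$, and $f^n$ has distortion $1+O(s)$ on it.
Here all constants depend on $V$.
\end{enumerate}
Fact (P1) follows from exactness on $J_0$ and compactness.
Fact (P2) follows from the absence of neutral cycles and the description of the Fatou set \cite{Mil06,dMvS93}.
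For (P3), compactness extends the expansion from infinite orbits avoiding $V$ to finite ones, and the usual summation of distortion applies.

\subsection{Koebe distortion lemma}
It matters that the constant $K_0$ below does not depend on $f$.

\begin{lemm}\label{l:koebe}
There is an absolute constant $K_0\ge1$ such that, if $s$ is small, $y\in J$, and $\phi$ is an inverse branch on $B(y,s)$, then for distinct $z,z'\in B(y,s/4)$,
\[
\frac{|D\phi(y)|}{K_0}\le\frac{\dist(\phi(z),\phi(z'))}{\dist(z,z')}\le K_0|D\phi(y)|,
\qquad
\Bigl|\log\frac{|D\phi(z)|}{|D\phi(y)|}\Bigr|\lesssim\frac{\dist(z,y)}s .
\]
In particular $\phi(B(y,s'))\supset B(\phi(y),s'|D\phi(y)|/K_0)$ for $s'\le s/4$.
\end{lemm}

\begin{proof}
Let $\phi$ be a branch of $f^{-n}$, and $x=\phi(y)$.

In the complex case the first estimate holds on $B(y,s/2)$ with a constant depending on $f$, see \cite[\S2.4]{PR07}.
So $\phi(B(y,s/2))$ contains a ball of comparable diameter centered at $x\in J$, whose image by $f^n$ has diameter at most $s$.
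By (P1), $|\phi(B(y,s/2))|\to0$ uniformly as $s\to0$.
The classical Koebe theorem, in charts centered at $y$ and $x$, now gives the lemma.

In the real case we use \cite[Theorem~C(3)]{vSV04}: there is a neighborhood $V$ of $\CJ$ such that $f^{j+1}$ has negative Schwarzian derivative at each of its noncritical points in $f^{-j}(V)$.
Take a neighborhood $V'\Subset V$ of $\CJ$, and let $j<n$ be the last time with $f^j(x)\in V'$; put $j=-1$ if there is none.
By (P3), the corresponding branch of $f^{-(n-j-1)}$ has distortion $1+O(s')$ on $B(y,s')$ for $s'\le s$, and its image has length $O(s)$.
If $j\ge0$, it follows that $f^{j+1}$ has negative Schwarzian derivative on $\phi(B(y,s))$, and the real Koebe principle \cite[\S IV.1]{dMvS93} applies to it.
\end{proof}

\subsection{Backward contracting maps}
Near $c\in\CJ$ we have, for some $a_c>0$,
\[
\dist(f(x),f(c))\sim a_c\dist(x,c)^{\ell_c},\qquad |Df(x)|\sim a_c\ell_c\dist(x,c)^{\ell_c-1}.
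\]
So for small $\delta$, with $R=(\delta/a_c)^{1/\ell_c}$ and $K:=100^\ell$,
\begin{equation}\label{e:round}
B(c,R/2)\subset\tB(c,\delta)\subset B(c,2R),\qquad B(c,50R)\subset\tB(c,K\delta).
\end{equation}
By Lemma~\ref{l:koebe}, an inverse branch $\phi$ on $\tB(c,K\delta)$ therefore satisfies
\begin{equation}\label{e:ratio}
\frac{|\phi(Q)|}{|\phi(\tB(c,\delta))|}\le K_0^2\,\frac{|Q|}{|\tB(c,\delta)|}
\qquad\text{for }Q\subset\tB(c,\delta).
\end{equation}
Moreover (compare \cite[Lemma~1.3]{Prz98}),
\begin{equation}\label{e:onestep}
|Q|\sup_Q|Df|\le C|f(Q)|\qquad\text{for }Q\subset\tB(c,\delta).
\end{equation}
Indeed, take $x\in Q$ with $\dist(x,c)$ at least half its supremum over $Q$.
On a ball about $x$ whose radius is a universal fraction of $\dist(x,c)$, the map $f$ multiplies distances by at least $\sup_Q|Df|/C$.
Being connected, $Q$ has a point in this ball at distance at least $|Q|/C$ from $x$.

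Let $V$ be a small ball centered in $J$, or a small set $\tB(c,\delta)$, and let $P$ be a pull-back of $V$ by $f^n$ that is not diffeomorphic.
By (P2) there is a least $m\in[1,n]$ such that the pull-back of $V$ by $f^m$ containing $f^{n-m}(P)$ contains a critical point $c'$, and $c'\in\CJ$.
Let $Y$ be the pull-back of $V$ by $f^{m-1}$ containing $f(c')$.
We call $(m,c',Y)$ the \emph{first hit} of $P$.
The pull-back $Y$ is diffeomorphic, and
\begin{equation}\label{e:hit}
f^{n-m}(P)\subset\tB(c',|Y|),\qquad\text{with }|Y|<\delta/r\text{ if }V=\tB(c,\delta).
\end{equation}
The last inequality is backward contraction.

\begin{lemm}\label{l:holder}
If $|Q|$ is small and a pull-back $P$ of $Q$ meets $J$, then $|P|\lesssim|f(Q)|^\kappa\lesssim|Q|^\kappa$.
\end{lemm}

\begin{proof}
Fix a small $\delta_*>0$.

\partn{1}
Let $H(\delta)$ be the supremum of the diameters of all pull-backs of the sets $\tB(c,\delta)$.
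We claim that $H(\delta)\lesssim\delta^\kappa$ for $\delta\le\delta_*$.
Let $M$ be a large universal constant, let $\delta\le\delta_*/M$, and assume $r\ge KM$.
Consider a pull-back $P$ of $\tB(c,\delta)$.
If the corresponding pull-back of $\tB(c,KM\delta)$ is not diffeomorphic, then by \eqref{e:hit} the set $P$ lies in a pull-back of some $\tB(c',\delta)$ by a lower iterate.
So in bounding $H(\delta)$ we may assume that it is diffeomorphic.
Then \eqref{e:round} and \eqref{e:ratio} give
\[
H(\delta)\le CM^{-1/\ell}H(M\delta)\le M^{-\kappa}H(M\delta).
\]
As $H$ is bounded, the claim follows.

\partn{2}
Suppose $Q\subset\tB(c,\delta_*)$ is not a point.
Choose $\delta\le\delta_*$ so that $Q$ lies in $\tB(c,\delta)$ but not in $\tB(c,\delta/2)$, and put $\eta=|Q|/|\tB(c,\delta)|\le1$.
By \eqref{e:onestep}, $\eta\delta\le C|f(Q)|$.
If the pull-back of $\tB(c,K\delta)$ containing $P$ is diffeomorphic, then
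\[
|P|\le K_0^2\eta H(\delta)\lesssim(\eta\delta)^\kappa\lesssim|f(Q)|^\kappa .
\]
Otherwise let $(m,c',Y)$ be its first hit.
Then $P$ is a pull-back, by a lower iterate, of a pull-back $Q'\subset\tB(c',\delta)$ of $Q$ by $f^m$.
By \eqref{e:ratio} and \eqref{e:hit},
\[
|f(Q')|\le K_0^2\eta|Y|\le K_0^2\eta K\delta/r\le|f(Q)|
\]
for large $r$.
Replace $Q$ by $Q'$ and repeat.
After finitely many steps we are in the first case.

\partn{3}
In general, let $P$ be a pull-back of $Q$ by $f^n$ and let $x\in P\cap J$.
Let $j\le n$ be the last time with $f^j(x)\in\bigcup_c\tB(c,\delta_*/2)$.
If there is none, (P3) gives $|P|\lesssim|f(Q)|$.
Otherwise (P3) shows that the pull-back $Q'$ of $Q$ by $f^{n-j}$ containing $f^j(x)$ has $|f(Q')|\lesssim|f(Q)|$.
Hence $Q'$ lies in some $\tB(c,\delta_*)$, and part~2 applies to it.
\end{proof}

\section{Polynomial shrinking of components}\label{s:shrink}

For an open set $Q$ and a pull-back $P$ of $Q$ by $f^n$, put
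\[
\Lambda(Q,P)=\frac{|P|}{|Q|}\,\sup_P|Df^n| .
\]
We first bound $\Lambda$.
From this bound we deduce Theorem~\ref{t:shrink}, and a version of it at small scales, Lemma~\ref{l:returns}.
Fix a small $\rho_0<|J_0|/2$.

\begin{lemm}\label{l:lipschitz}
Let $P$ be a pull-back of $Q$ that meets $J$.
\begin{enumerate}
\item[1.] If $Q=B(y,\rho_0)$ with $y\in J$, then $\Lambda(Q,P)\lesssim|P|^{-\tau}$.
\item[2.] If $Q=\tB(c,\delta)$ with $\delta$ small, and $P$ meets $f(\CJ)$, then $\Lambda(Q,P)\le(\delta/|P|)^\tau$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix $x\in P\cap J$.
We define successive pull-backs $Q_0=Q,Q_1,\dots,Q_k$ of $Q$ along the orbit of $x$.
Given $Q_i$, let $B_i$ be the ball of radius $8|Q_i|$ centered at the corresponding point of this orbit.
If the pull-back of $B_i$ containing $P$ is diffeomorphic, stop and put $k=i$.
Otherwise let $(m,c_{i+1},Y)$ be its first hit, and let $Q_{i+1}$ be the pull-back of $Q_i$ by $f^m$ along the orbit.

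By \eqref{e:hit} and \eqref{e:round},
\begin{equation}\label{e:cascade}
B_i\subset\tB(c_i,\sigma)\quad\Longrightarrow\quad B_{i+1}\subset\tB(c_{i+1},K\sigma/r).
\end{equation}
In case~2 we start from $B_0\subset\tB(c,K\delta)$.
In case~1, if $k\ge1$, Lemma~\ref{l:holder} gives $B_1\subset\tB(c_1,\sigma_1)$, where the constant $\sigma_1$ is small when $\rho_0$ is.
So all the $B_i$ are small.
Lemma~\ref{l:koebe} on $B_i$, followed by \eqref{e:onestep}, gives $\Lambda(Q_i,Q_{i+1})\le K_1$ and $\Lambda(Q_k,P)\le K_1$, with $K_1$ universal.
By the chain rule, and for large $r$,
\[
\Lambda(Q,P)\le K_1^{k+1}\le(r/K)^{\kappa\tau(k+1)} .
\]
It remains to bound $|P|$ in terms of $k$.
In case~1, \eqref{e:cascade} and Lemma~\ref{l:holder} give $|P|\lesssim(K/r)^{\kappa(k+1)}$.
In case~2, \eqref{e:cascade} and backward contraction give $|P|<\delta(K/r)^{k+1}$.
\end{proof}

\begin{lemm}\label{l:gap}
Let $Q'\subset Q$ be small open sets with $\dist(Q',X\setminus Q)\ge|Q|/10$.
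Let $P'\subset P$ be pull-backs of $Q'$ and $Q$ by $f^n$ that meet $J$.
Then
\[
|P'|\le|P|\Bigl(1-\frac1{10\Lambda(Q,P)}\Bigr).
\]
\end{lemm}

\begin{proof}
A shortest segment from a point of $P'$ to $\partial P$ is mapped by $f^n$ to a path from $Q'$ to $\partial Q$.
Its length is therefore at least
\[
d:=\frac{|Q|}{10\sup_P|Df^n|}=\frac{|P|}{10\Lambda(Q,P)}.
\]
So $P$ contains the $d$-neighborhood of $P'$.
As $P$ is small by Lemma~\ref{l:holder}, this gives $|P|\ge|P'|+d$.
\end{proof}

We combine this with a fact about positive sequences:
\begin{equation}\label{e:parabolic}
a_{k+1}\le a_k(1-b\,a_k^\tau)\ \text{ for }k\ge0
\quad\Longrightarrow\quad a_k^{-\tau}\ge\tau bk .
\end{equation}
Indeed, $(1-u)^{-\tau}\ge1+\tau u$ gives $a_{k+1}^{-\tau}\ge a_k^{-\tau}+\tau b$.

\begin{proof}[Proof of Theorem~\ref{t:shrink}]
Suppose $|U_n(x,\rho_0)|\ge\rho_0/2$.
By Lemma~\ref{l:lipschitz}, $|Df^n|\lesssim1$ on $U_n(x,\rho_0)$, so this set contains a ball of definite radius about $x$.
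Since $|J_0|>2\rho_0$, (P1) bounds $n$.
Hence there is $n_1$ such that $U_n(x,\rho_0)\subset B(x,\rho_0/2)$ for all $x\in J$ and $n\ge n_1$.

Put $a_k=|U_{kn_1}(x,\rho_0)|$ and $y=f^{kn_1}(x)$.
Apply Lemmas~\ref{l:gap} and~\ref{l:lipschitz} with $Q=B(y,\rho_0)$ and $Q'=U_{n_1}(y,\rho_0)$.
We get the hypothesis of \eqref{e:parabolic}, with $b>0$ independent of $x$ and $k$.
So $a_k\lesssim k^{-1/\tau}$.
Finally, $U_n(x,\rho_0)\subset U_{kn_1}(x,\rho_0)$ whenever $n\ge(k+1)n_1$.
\end{proof}

\begin{lemm}\label{l:returns}
Let $v\in f(\CJ)$, let $\delta$ be small and let $a\in(0,1]$.
There are at most $Ca^{-\tau}$ pairs $(c,m)$, with $c\in\CJ$ and $m\ge0$, such that $v$ lies in a pull-back of $\tB(c,\delta)$ by $f^m$ of diameter greater than $a\delta$.
\end{lemm}

\begin{proof}
Let $m_0<m_1<\cdots$ be the times at which the orbit of $v$ visits the disjoint union $\bigcup_c\tB(c,\delta)$, say $f^{m_k}(v)\in\tB(c_k,\delta)$.
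Let $P_k\ni v$ be the pull-back of $Q_k=\tB(c_k,K\delta)$ by $f^{m_k}$, and put $a_k=|P_k|/\delta$.

Let $Q'$ be the pull-back of $Q_{k+1}$ by $f^{m_{k+1}-m_k}$ containing $f^{m_k}(v)$.
The set $f(Q')$ comes within $\delta$ of $f(c_k)$, and $r\ge K$.
So $|f(Q')|<\delta$ by backward contraction, and $Q'\subset\tB(c_k,2\delta)$.
By \eqref{e:round}, Lemma~\ref{l:gap} applies to $Q'\subset Q_k$.
With part~2 of Lemma~\ref{l:lipschitz}, it gives the hypothesis of \eqref{e:parabolic} for $b=K^{-\tau}/10$.
Thus $a_k>a$ for at most $Ca^{-\tau}$ values of $k$.
\end{proof}

\section{Counting bad pull-backs}\label{s:bad}

We prove Theorem~\ref{t:bad} by a recursion over scales near the critical points.
In \S\ref{ss:good} we derive what we need about good times.

\subsection{Proof of Theorem~\ref{t:bad}}
Put $s=t/(2\ell)$, so that $2\tau\le s\le\kappa t$.
Fix a small $\delta_0$, and put $\delta_i=K^{-i}\delta_0$ and $V_c^i=\tB(c,\delta_i)$.
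Take $\rho$ so small that:
\begin{itemize}
\item $B(z,\rho)\subset V_c^0$ for all $z\in V_c^1$;
\item each pull-back of a ball of radius $2\rho$ has diameter at most $\delta_1$ if it meets $J$ (Lemma~\ref{l:holder}).
\end{itemize}
Let $i\ge1$, $Q\subset V_c^i$ and $W\in\fB_n(Q)$.
For $j\le i$, denote by $W^j$ the pull-back of $V_c^j$ by $f^n$ containing $W$.
Define the finite quantities
\[
S_N(c,i)=\sup_{Q\subset V_c^i}\ \sum_{0\le n<N}\ \sum_{W\in\fB_n(Q)}|W^i|^t,
\qquad S_N(i)=\sum_{c\in\CJ}S_N(c,i).
\]
Summing over $c$ here is what keeps $r$ independent of the number of critical points.
By Lemma~\ref{l:holder}, the terms with $n<n_0$ contribute at most $A\delta_i^s$ to $S_N(i)$, with $A$ independent of $i$ and $N$.
We prove by induction on $N$ that
\begin{equation}\label{e:S}
S_N(i)\le2A\delta_i^s\qquad\text{for all }i\ge1 .
\end{equation}
For $N=0$ there is nothing to prove.

\partn{1}
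Let $W\in\fB_n(Q)$ with $n_0\le n<N$.
Some point of $W\cap J$ does not have $n$ as a good time, so $W^0$ is not diffeomorphic.
Let $j\le i$ be the largest index for which $W^j$ is not diffeomorphic.
Then
\begin{equation}\label{e:gain}
|W^i|\le CK^{-(i-j)/\ell}|W^j| .
\end{equation}
This is clear if $i\le j+2$.
Otherwise it follows from \eqref{e:ratio}, applied to the inverse branch on $V_c^{j+1}$.

Let $(m,c',Y)$ be the first hit of $W^j$, and define $k$ by $\delta_{k+1}<|Y|\le\delta_k$.
By \eqref{e:hit}, $k\ge j+k_0$, where $k_0=\lfloor\log r/\log K\rfloor\ge1$.

Now fix $Q$, $j$, $m$ and $c'$; this determines $Y$ and $k$.
The set $Q$ has one pull-back by $f^{m-1}$ in $Y$, and the latter has at most $\max\{2,\ell\}\le2\ell$ pull-backs $Q'\subset V_{c'}^k$ by $f$.
Each $W$ with these data belongs to one of the collections $\fB_{n-m}(Q')$, because $Z_n\subset Z_{n-m}$.
Moreover $W^j$ lies in the corresponding pull-back of $V_{c'}^k$.
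So the sum of $|W^j|^t$ over all such $n$ and $W$ is at most $2\ell S_{N-1}(c',k)$.

\partn{2}
For fixed $j$, $k$ and $c'$, at most $CK^{\tau(k-j)}$ pairs $(c,m)$ occur, by Lemma~\ref{l:returns}.
Sum over $c$ and $m$, then over $c'$, and use \eqref{e:gain}:
\[
S_N(i)\le A\delta_i^s+C\sum_{j=0}^iK^{-2s(i-j)}\sum_{k\ge j+k_0}K^{\tau(k-j)}S_{N-1}(k).
\]
By induction, $S_{N-1}(k)\le2A\delta_i^sK^{s(i-j)}K^{-s(k-j)}$.
Summing two geometric series, we see that the last term is at most $CK^{-sk_0/2}A\delta_i^s$.
For large $r$ this is at most $A\delta_i^s$, which proves \eqref{e:S}.

\partn{3}
Let $z\in J$ and $Q\subset B(z,\rho)$.
In the sum of Theorem~\ref{t:bad}, the terms with $n<n_0$ have a bounded total.
For $n\ge n_0$ the pull-back $\hW$ is not diffeomorphic.
Its first hit $(m,c',Y)$ satisfies $|Y|\le\min\{\delta_1,\theta_{m-1}\}$, since $4\rho<\rho_0$.
Define $k\ge1$ by $\delta_{k+1}<|Y|\le\delta_k$.
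As in part~1, the terms with given $m$ and $c'$ add up to at most
\[
2\ell\sup_NS_N(k)\lesssim\delta_k^s\lesssim\theta_{m-1}^s\lesssim m^{-2}.
\]
Summing over $m$ and $c'$ completes the proof. \qed

\subsection{Good pull-backs}\label{ss:good}
Fix a small $\rho\le1$ as in Theorem~\ref{t:bad}.
If $n$ is good for $x$, Lemma~\ref{l:koebe} gives
\begin{equation}\label{e:radius}
B(x,2d_n(x))\subset U_n(x,\rho/4),\qquad\text{where }d_n(x):=\frac{\rho}{8K_0|Df^n(x)|}.
\end{equation}
In particular $|Df^n(x)|\gtrsim1/\theta_n$.
Fix $n_0$ so that, for all $n\ge n_0$, we have $\theta_n<\rho/2$, and $|Df^n(x)|\ge2$ whenever $n$ is good for $x$.

\begin{lemm}\label{l:concat}
Suppose $m$ is good for $y$, and $x\in J\cap U_m(y,\rho/2)$.
If $n\ge n_0$ is good for $f^m(x)$, then $m+n$ is good for $x$.
\end{lemm}

\begin{proof}
The set $U_n(f^m(x),\rho)$ lies in $B(f^m(x),\rho/2)\subset B(f^m(y),\rho)$, so the two inverse branches can be composed.
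\end{proof}

Fix a finite cover $\fD$ of $J$ by balls $D$ centered in $J$, so small that $|D|<\rho/4$ and that the components of $f^{-1}(D)$ have diameter less than $\rho$.
A \emph{good pull-back of time $n$} is a pull-back $G$ of some $D\in\fD$ by $f^n$ that contains a point for which $n$ is good.
It is diffeomorphic, and $|Df^n|\asymp|G|^{-1}$ on $G$.

Let $\fG_n$ be the collection of good pull-backs of time $n$ that contain a point whose least good time in $[n_0,\infty)$ is $n$.
Let $J_*\subset\Jcon(f)$ be the set of points with infinitely many good times.

\begin{lemm}\label{l:dimension}
The sum $\sum_{n\ge n_0}\sum_{G\in\fG_n}|G|^t$ is finite, and the sets $Z_\infty$ and $J(f)\setminus J_*$ have Hausdorff dimension at most $t$.
\end{lemm}

\begin{proof}
Each $G\in\fG_n$ belongs to $\fB_{n-1}(Q)$, for one of the finitely many components $Q$ of the sets $f^{-1}(D)$ that meet $J$.
So the sum is finite by Theorem~\ref{t:bad}.

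For every $n$, the collections $\fB_n(D)$, $D\in\fD$, cover $Z_\infty$.
By Theorem~\ref{t:bad}, the sum of $|W|^t$ over this cover tends to $0$.
Hence $\HD(Z_\infty)\le t$.
If $x$ has a last good time $m$, then $f^m(x)\in Z_\infty$ by Lemma~\ref{l:concat}.
Taking preimages does not increase dimension, so $\HD(J(f)\setminus J_*)\le t$.
\end{proof}

\section{The conformal measure}\label{s:conformal}

This section contains the proof of Theorem~\ref{t:conformal}.
We obtain $\mu$ as a limit of measures on hyperbolic sets, for which we first prove a uniform bound.
Call a probability measure $\mu'$ on $J$ \emph{$s$-subconformal} if $\mu'(\phi(E))\le\int_E|D\phi|^s\,d\mu'$ for every inverse branch $\phi$ and every Borel subset $E$ of its domain.

\begin{lemm}\label{l:regular}
Let $s\in[t,2]$, and let $\mu'$ be $s$-subconformal with $\mu'(Z_\infty)=0$.
Then $\mu'(B(x,\delta))\lesssim\delta^{s-t}$ for $x\in J$, with a constant independent of $s$ and $\mu'$.
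\end{lemm}

\begin{proof}
Put $B=B(x,\delta)$; we may assume $\delta\le\rho/(8K_0)$.
Let $m$ be the largest integer that is good for some $y\in B\cap J$ with $d_m(y)\ge\delta$.
It exists because $0$ qualifies and $d_m(y)\le\theta_m\to0$.
Put $a=|Df^m(y)|\gtrsim1$.
By \eqref{e:radius}, $B\subset U_m(y,\rho/4)$, so $|Df^m|\asymp a$ on $B$.

Let $y'\in B\cap J$ with $f^m(y')\notin Z_\infty$, and let $n$ be the least good time of $f^m(y')$ in $[n_0,\infty)$.
By Lemma~\ref{l:concat}, $m+n$ is good for $y'$, so $d_{m+n}(y')<\delta$ by maximality.
Hence $|Df^n(f^m(y'))|\gtrsim(a\delta)^{-1}$, and $f^m(y')$ lies in some $G\in\fG_n$ with $|G|\lesssim a\delta$.

These sets $G$ cover $f^m(B)$ up to a null set, and $\mu'(G)\lesssim|G|^s$.
By Lemma~\ref{l:dimension},
\[
\mu'(B)\lesssim a^{-s}\mu'(f^m(B))\lesssim a^{-s}(a\delta)^{s-t}\sum_n\sum_{G\in\fG_n}|G|^t\lesssim\delta^{s-t}.\qedhere
\]
\end{proof}

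\begin{lemm}\label{l:approx}
Let $s\in(t,\alpha)$ and let $V$ be a neighborhood of $\CJ$.
There are $s'$, with $s\le s'\le\HDhyp(f)$, and an $s'$-subconformal measure $\mu'$ such that $\mu'(Z_\infty)=0$, and such that $\int g\,d\mu'=\int L_{s'}g\,d\mu'$ for every continuous $g$ vanishing on $V$.
\end{lemm}

\begin{proof}
\partn{1}
We first find a ball $B_*$, centered at a point $z_*\in J$, and finitely many inverse branches $\phi_i$ on $2B_*$, with disjoint images in $B_*$, such that
\begin{equation}\label{e:ifs}
\sum_i\inf_{B_*}|D\phi_i|^s>1 .
\end{equation}
Take $N$ from (P1) with $\eta=\rho/8$, and $z_*\in J_0$ that is not a critical value of $f^N$.
If $B_*$ is small, then every ball $B(y,\rho/4)$, $y\in J$, contains a diffeomorphic pull-back of $2B_*$ by $f^N$.
So if $n$ is good for $x$, there is an inverse branch $\phi:2B_*\to U_n(x,\rho/4)$ with $|D\phi|\gtrsim|U_n(x,\rho/4)|$.

By (P1) and Lemma~\ref{l:dimension}, the set $J_*\cap\frac12B_*$ has dimension $\alpha$, so its $s$-dimensional Hausdorff measure is infinite.
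For each $x$ in this set take a large good time $n$, and consider the ball about $x$ of radius $2|U_n(x,\rho/4)|$.
By Vitali's covering lemma, there is a disjoint subfamily whose fivefold enlargements cover the set.
Taking the times large, we make the sum of the $s$-th powers of its radii as large as we wish.
A finite subfamily gives \eqref{e:ifs}.

\partn{2}
Let $\phi_i$ be a branch of $f^{-m_i}$.
The compact sets $f^j(\phi_i(\overline{B_*}))$, $0\le j<m_i$, contain no critical point.
Choose a continuous $\chi:J\to[0,1]$ that equals $1$ on these sets and outside $V$, and vanishes on an open neighborhood $V'$ of $\CJ$.
Then $T_\sigma g=L_\sigma(\chi g)$ is a positive operator on the continuous functions on $J$.

Its spectral radius is continuous in $\sigma$, because $\log|Df|$ is bounded on the support of $\chi$.
It is less than $1$ for large $\sigma$, by (P3).
It is at least $1$ for $\sigma=s$: distinct words in the $\phi_i$ define distinct inverse branches, so \eqref{e:ifs} gives $\sum_kT_s^k1(z_*)=\infty$.
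Hence $T=T_{s'}$ has spectral radius $1$ for some $s'\ge s$.

For $\lambda\in(0,1)$ put $u_\lambda=\sum_k\lambda^kT^k1$, and let $z_\lambda$ be a maximum point of $u_\lambda$.
Then $u_\lambda(z_\lambda)\to\infty$ as $\lambda\to1$.
Otherwise $u=\sum_kT^k1$ would be bounded, and $Tu=u-1\le(1-1/\sup u)u$ would make the spectral radius less than $1$.
So any weak limit $\mu'$, as $\lambda\to1$, of the probability measures
\[
g\longmapsto u_\lambda(z_\lambda)^{-1}\sum_k\lambda^kT^kg(z_\lambda)
\]
satisfies $T^*\mu'=\mu'$.
It is thus $s'$-subconformal and satisfies the identity in the statement.

\partn{3}
The equation $T^*\mu'=\mu'$ shows that $V'$ and all its preimages are null.
So $\mu'$ is carried by the hyperbolic set of points of $J$ whose orbits avoid $V'$.
Let $x$ be in this set, fix a small $\rho'$, and for small $\delta$ take the largest $n$ with $\delta|Df^n(x)|\le\rho'$.
By (P3), $B(x,\delta)\subset U_n(x,2\rho')$ and
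\[
\mu'(B(x,\delta))\lesssim|Df^n(x)|^{-s'}\lesssim\delta^{s'},
\]
with constants depending on $V'$ and $s'$.
By the mass distribution principle, every set of positive $\mu'$-measure has dimension at least $s'$.
Hence $s'\le\HDhyp(f)$, and $\mu'(Z_\infty)=0$ by Lemma~\ref{l:dimension}.
\end{proof}

\begin{lemm}\label{l:conical}
Let $\mu'$ be a conformal measure of exponent $s$ on $J(f)$.
Then $\mu'(J_0)>0$, and $\inf_{y\in J}\mu'(B(y,\eta))>0$ for each $\eta>0$.
If $n$ is good for $x$, then
\[
\mu'(B(x,d_n(x)))\asymp d_n(x)^s,
\]
with constants depending on $\mu'$.
\end{lemm}

\begin{proof}
Almost every point enters $J_0$ without first meeting a critical point (\S\ref{ss:conventions}), so $\mu'(J_0)>0$.
By (P1) and conformality, $\mu'(J_0)\le(\sup|Df|)^{sN}\mu'(B(y,\eta))$.
Finally, $B(x,d_n(x))$ contains $U_n(x,\rho/(8K_0^2))$ and lies in $U_n(x,\rho/4)$.
Both sets have measure comparable to $|Df^n(x)|^{-s}$.
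\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conformal}]
Hyperbolic sets lie in $J(f)$, so Lemma~\ref{l:approx} gives $\HDhyp(f)=\alpha$.
Apply that lemma with $s\to\alpha$ and with $V$ shrinking to $\CJ$, and let $\mu$ be a weak limit of the resulting measures.
By Lemma~\ref{l:regular}, $\mu(B(x,\delta))\lesssim\delta^{\alpha-t}$.
So $\mu$ has no atoms, and $\mu(J_*)=1$ because $\alpha-t>t$.
In the limit, $\int g\,d\mu=\int Lg\,d\mu$ for continuous $g$ vanishing near $\CJ$.
As there are no atoms, this extends to all Borel $g\ge0$.
Taking $g=|Df|^\alpha\one_E$, we see that $\mu$ is conformal of exponent $\alpha$.

Let $\mu'$ be a conformal measure of exponent $s$ on $J(f)$.
By Lemma~\ref{l:conical}, at each $x\in J_*$ there are arbitrarily small $\delta$ with
\[
\mu'(B(x,\delta))/\mu(B(x,\delta))\asymp\delta^{s-\alpha}.
\]
By the differentiation theorem \cite[Theorem~2.12]{Mat95}, as $\delta\to0$ this ratio converges $\mu$-almost everywhere to the density of the absolutely continuous part of $\mu'$.
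Likewise, its inverse has a finite limit $\mu'$-almost everywhere.
Hence $s\ge\alpha$.
If $s>\alpha$, then $\mu'(J_*)=0$, and $\mu'$ is carried by a set of dimension at most $t$.

If $s=\alpha$, we get $\mu'\ge b\mu$ for some $b>0$; take $b\le1$ maximal.
If $b<1$, then $(\mu'-b\mu)/(1-b)$ is conformal of exponent $\alpha$, so it also dominates a positive multiple of $\mu$.
This contradicts maximality.
Thus $b=1$ and $\mu'=\mu$.
\end{proof}

\section{Poincar\'e series}\label{s:density}

Here we prove Theorem~\ref{t:density}.
For $z\in J$ put
\[
\Delta_k(z)=\min\Bigl\{\rho,\ \dist\Bigl(z,\bigcup_{j=1}^kf^j(\CJ)\Bigr)\Bigr\}.
\]
This is positive almost everywhere, and by (P2) all pull-backs of $B(z,\Delta_k(z))$ by $f^k$ are diffeomorphic.

\begin{proof}[Proof of Theorem~\ref{t:density}]
\partn{1}
We first estimate $L^k\one_{Z_k}$.
Let $w\in Z_k\cap f^{-k}(z)$, and put $\Delta=\Delta_k(z)$ and $P=U_k(w,\Delta)$.
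By Lemma~\ref{l:koebe}, $|Df^k(w)|^{-1}\lesssim|P|/\Delta$.
We have three bounds on $|P|$, the last one from Lemma~\ref{l:holder}:
\[
|P|\le|U_k(w,2\rho)|,\qquad|P|\le\theta_k,\qquad|P|\lesssim\Delta^\kappa .
\]
Use them with the exponents $t$, $t$ and $\alpha-2t$, and sum over $w$ by Theorem~\ref{t:bad} with $Q=\{z\}$.
This gives
\[
L^k\one_{Z_k}(z)\lesssim\theta_k^t\,\Delta_k(z)^{-\sigma},\qquad\text{where }\sigma=\alpha(1-\kappa)+2t .
\]
By \eqref{e:constants} and $\alpha\ge h$, we have $p\sigma<\alpha-t$.
So Theorem~\ref{t:conformal} shows that $\int\dist(z,v)^{-p\sigma}\,d\mu(z)$ is bounded uniformly in $v\in J$.
Hence $\int\Delta_k^{-p\sigma}\,d\mu\lesssim k+1$, and
\begin{equation}\label{e:tail}
\mu(Z_k)=\|L^k\one_{Z_k}\|_1\le\|L^k\one_{Z_k}\|_p\lesssim(k+1)^{1-t/\tau}=(k+1)^{-\beta}.
\end{equation}

\partn{2}
Fix $w\in J$ and $m\ge0$, and let $y$ run over the points of $f^{-m}(w)$ for which $m$ is good.
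The balls $B(y,d_m(y))$ are disjoint by \eqref{e:radius}.
So $\sum_y|Df^m(y)|^{-\alpha}\lesssim1$ by Lemma~\ref{l:conical}.

Now classify the points $y\in f^{-n}(z)$ by their last good time $m\le n$ and by $w=f^m(y)$.
By Lemma~\ref{l:concat}, $w\in Z_{n-m}$.
Therefore
\[
L^n1\lesssim\sum_{k=0}^nL^k\one_{Z_k},
\]
and $\|L^n1\|_p\lesssim1$ by \eqref{e:tail}.
H\"older's inequality then gives, for all $n\ge0$ and $k\ge1$,
\begin{equation}\label{e:shifted}
\mu(f^{-n}(Z_k))=\int_{Z_k}L^n1\,d\mu\lesssim k^{-\beta/q}.
\end{equation}

\partn{3}
Since $\beta>3q$, the Borel--Cantelli lemma and \eqref{e:shifted} show that almost every $x\in J_*$ satisfies $f^n(x)\notin Z_{\lfloor n^{1/3}\rfloor}$ for all large $n$.
Start from a large good time $m_0$ of such a point.
Let $m_{i+1}-m_i$ be the least good time of $f^{m_i}(x)$ in $[n_0,\infty)$.
By Lemma~\ref{l:concat} all the $m_i$ are good for $x$.
From $m_{i+1}-m_i\le m_i^{1/3}$ we get $m_i=O(i^{3/2})$, and so $m_{i+1}-m_i=O(i^{1/2})$.

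The radii $\delta_i=d_{m_i}(x)$ thus satisfy $\log2\le\log(\delta_i/\delta_{i+1})=O(i^{1/2})$.
Hence $\log\delta_{i+1}/\log\delta_i\to1$.
By Lemma~\ref{l:conical}, $\log\mu(B(x,\delta))/\log\delta\to\alpha$ as $\delta\to0$.
As this holds almost everywhere, $\HD(\mu)=\alpha$.
\end{proof}

\section{Decay of correlations}\label{s:mixing}

It remains to prove Theorem~\ref{t:mixing}.
By Theorem~\ref{t:density}, the Ces\`aro averages of $L^n\one_{J_0}/\mu(J_0)$ are bounded in $L^p(\mu)$.
Let $\xi\in L^p(\mu)$ be a weak limit point.
It is a probability density, it vanishes outside $J_0$, and $L\xi=\xi$.

\begin{lemm}\label{l:overlap}
For all $m,m'\ge0$ we have $\int\min\{L^m\one_{J_0},L^{m'}\one_{J_0}\}\,d\mu\gtrsim1$.
\end{lemm}

\begin{proof}
Choose $M$ with $\int\min\{\xi,M\}\,d\mu\ge3/4$, and put $u_m=L^m\min\{\xi,M\}$.
Then $u_m\le\xi$ and $\int u_m\,d\mu\ge3/4$, so $\int\min\{u_m,u_{m'}\}\,d\mu\ge1/2$.
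Since $u_m\le ML^m\one_{J_0}$, the lemma follows.
\end{proof}

\begin{lemm}\label{l:doeblin}
Fix a H\"older continuous $\psi$.
For $n\ge1$ and $0\le m\le n$, with $a=\int\psi L^m1\,d\mu$,
\[
\|L^n(\psi L^m1-a)\|_1\lesssim n^{-\gamma}.
\]
\end{lemm}

\begin{proof}
Assume $n$ is large and put $T=\lfloor n^{1/5}\rfloor$.
For $0\le k\le n$ put
\[
g_k=L^k(\psi L^m1-a)=L^{k+m}(\psi\circ f^m)-aL^k1,\qquad H_k=L^{k+m}1+L^k1 .
\]
Then $\int g_k\,d\mu=0$, $|g_k|\lesssim H_k$ and $\|H_k\|_p\lesssim1$.
Below, $b_1,b_2,b_3$ are positive constants that do not depend on $n$, $m$ or $k$.

\partn{1}
We cover most of $J$ by good pull-backs on which $g_k$ is almost constant.
Put
\[
E=\{\Delta_{2n}<2^{-T/2}\}\cup\bigcup_{0\le j<T^2}f^{-j}(Z_T).
\]
By Theorem~\ref{t:conformal} and \eqref{e:shifted},
\[
\mu(E)\lesssim n2^{-(\alpha-t)T/2}+T^{2-\beta/q}\lesssim T^{2-\beta/q}.
\]
So by H\"older's inequality and the choice of $\beta$,
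\begin{equation}\label{e:exceptional}
\int_E|g_k|\,d\mu\lesssim\mu(E)^{1/q}\lesssim T^{-5\gamma}.
\end{equation}

Let $x\in J\setminus E$.
By Lemma~\ref{l:concat} we can concatenate $T$ good times, each in $[n_0,T]$.
This gives a good time $j\le T^2$ of $x$ with $|Df^j(x)|\ge2^T$.
So $x$ lies in a good pull-back $G$ of time $j$ with $|G|\lesssim2^{-T}$.

All pull-backs of $B(x,2^{-T/2})$ by $f^k$ and by $f^{k+m}$ are diffeomorphic.
For each corresponding inverse branch $\phi$, Lemma~\ref{l:koebe} gives $|D\phi|=(1+O(2^{-T/2}))|D\phi(x)|$ on $G$.
For a branch $\phi$ of $f^{-(k+m)}$, Lemma~\ref{l:holder} also gives $|f^m(\phi(G))|\lesssim2^{-\kappa T}$.
Summing over the branches, we obtain
\begin{equation}\label{e:flat}
\sup_{G\cap J}g_k-\inf_{G\cap J}g_k\lesssim2^{-b_1T}\inf_{G\cap J}H_k .
\end{equation}
The H\"older exponent of $\psi$ enters only through $b_1$.

\partn{2}
By (P1) there is $N$ with $L^N\one_D\gtrsim\one_{J_0}$ almost everywhere, for all $D\in\fD$.
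Put $R=T^2+N$.
We show that $g=g_k$ satisfies
\begin{equation}\label{e:contraction}
\|L^Rg\|_1\le(1-b_3T^{-2})\|g\|_1+O(T^{-2-5\gamma}).
\end{equation}

Write $g=g^+-g^-$; each part has integral $\|g\|_1/2$.
Sort the sets $G$ of part~1 according to their time $j$ and their image $D$.
This gives $O(T^2)$ families, each made of disjoint sets, which together cover $J\setminus E$.
Take the family that carries the largest integral of $g^+$, and put
\[
w^+=\sum_G\mu(G)\inf_{G\cap J}g^+,
\]
the sum being over this family.
By \eqref{e:exceptional} and \eqref{e:flat},
\[
w^+\ge b_2T^{-2}\|g\|_1-O(T^{-2-5\gamma}).
\]
Since $|Df^j|\asymp|G|^{-1}$ on $G$, we have $L^j\one_G\gtrsim\mu(G)\one_D$.
Hence $L^jg^+\gtrsim w^+\one_D$, and so
\[
L^Rg^+\gtrsim w^+L^{T^2-j}\one_{J_0}.
\]
The same holds for $g^-$, with some weight $w^-$ and possibly another time $j$.
By Lemma~\ref{l:overlap},
\[
\|g\|_1-\|L^Rg\|_1=2\int\min\{L^Rg^+,L^Rg^-\}\,d\mu\gtrsim\min\{w^+,w^-\}.
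\]
This proves \eqref{e:contraction}.

\partn{3}
Apply \eqref{e:contraction} to $g_0,g_R,g_{2R},\dots$, in all $\lfloor n/R\rfloor\ge T^3/2$ times.
As $L$ does not increase the $L^1$ norm,
\[
\|g_n\|_1\lesssim e^{-b_3T/2}+T^{-5\gamma}\lesssim n^{-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mixing}]
We use Lemma~\ref{l:doeblin} three times.
With $\psi=1$, it gives $\|L^{n+m}1-L^n1\|_1\lesssim n^{-\gamma}$ for $m\le n$.
Summing over dyadic ranges, we see that $L^n1$ has a limit $\xi'$ in $L^1(\mu)$, and that $\|L^n1-\xi'\|_1\lesssim n^{-\gamma}$.

With $m=0$, it gives $L^ng\to(\int g\,d\mu)\,\xi'$ for H\"older continuous $g$.
By density this holds for all $g\in L^1(\mu)$.
Taking $g=\xi$ shows that $\xi'=\xi$.

Finally take $m=n$.
In the estimate
\[
\Bigl\|L^n(\psi L^n1)-\Bigl(\int\psi L^n1\,d\mu\Bigr)L^n1\Bigr\|_1\lesssim n^{-\gamma},
\]
replacing each $L^n1$ by $\xi$ costs $O(n^{-\gamma})$.
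This gives the last assertion of the theorem.
\end{proof}

\end{document}
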